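\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\title{Broken Lefschetz fibrations with a section in every homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}

\begin{document}

\begin{abstract}
For every $g\geq 1$ we construct a genus-$g$ simplified broken Lefschetz fibration in which every homotopy class of spheres of degree one contains a section. Every integer is the square of infinitely many homology classes of its sections. We then show that such fibrations exist on $X\sharp S^2\times S^2$ for every closed simply connected $4$-manifold $X$ outside three homotopy types. If $X$ is also indefinite, they exist in every homotopy class of maps with primitive fiber class. The main tool is that any generic map to $S^2$ can be made into a simplified broken Lefschetz fibration without losing any isotopy class of sections.
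\end{abstract}

\maketitle

\section{Introduction}

Broken Lefschetz fibrations, introduced in \cite{ADK}, are maps from $4$-manifolds to surfaces which may have indefinite folds as well as Lefschetz singularities. Every map from a closed oriented $4$-manifold to $S^2$ is homotopic to a simplified one \cite{Wil,BS}. Hayano used sections to compare these fibrations with Lefschetz fibrations.

\begin{thm}[Hayano \cite{Hay}]\label{hayano}
Let $g\geq 2$. Some non-trivial genus-$g$ simplified broken Lefschetz fibration without $(-1)$-spheres in its fibers has infinitely many homotopy classes of sections. For each $n\in\Z$, some non-trivial genus-$g$ simplified broken Lefschetz fibration has a section of square $n$.
\end{thm}

The sections in the first statement are distinguished by the action of the fundamental group, and the fibration in the second depends on $n$. The first statement was meant to contrast with a finiteness claim in \cite{Smi}, which has since been disproved. The following is now known.

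\begin{thm}[Lee--Serv\'an \cite{LS1,LS2}]\label{LS}
For each $g\geq 2$, some genus-$g$ Lefschetz fibration over $S^2$ has infinitely many homology classes of sections of one fixed square. However, the sections of any non-trivial relatively minimal genus-$g$ Lefschetz fibration have only finitely many squares, and they lie in finitely many homology classes if $b_2^+=1$.
\end{thm}

Infinite families of sections of achiral Lefschetz fibrations appear in \cite{HP}, and fibrations without sections in \cite{Gom,BH}.

We show that a broken Lefschetz fibration can have all the sections that homotopy theory allows. The {\it fiber class} $F\in H_2(M;\Z)$ of a map $f:M\to S^2$ is the Poincar\'e dual of the pullback of the generator of $H^2(S^2;\Z)$. The {\it degree} of a class $x$ is $x\cdot F$, so sections have degree one. We call $f$ {\it full} if it has a section and every map $S^2\to M$ of degree one is homotopic to a section. Our first result strengthens both parts of Theorem \ref{hayano} with a single fibration, on a manifold with $b_2^+=1$.

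\begin{thm}\label{main1}
For every $g\geq 1$, the manifold $\CP\sharp 2\CPb$ admits a full genus-$g$ simplified broken Lefschetz fibration without $(-1)$-spheres in its fibers. For every $n\in\Z$, this fibration has infinitely many homology classes of sections of square $n$.
\end{thm}

Sections are embedded spheres, so gauge theory rules out full fibrations on many manifolds. The next result says that one stabilization is usually enough.

\begin{thm}\label{main2}
Let $X$ be a closed oriented simply connected smooth $4$-manifold which is not homotopy equivalent to $\CP$, $\CPb$ or $\CP\sharp\CPb$. Let $f_0:X\sharp S^2\times S^2\to S^2$ be a map with primitive fiber class $F$. Suppose that $X$ is indefinite or that $F=[S^2\times\{pt\}]$. Then, for all sufficiently large $g$, the map $f_0$ is homotopic to a full genus-$g$ simplified broken Lefschetz fibration without $(-1)$-spheres in its fibers.
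\end{thm}

In particular, the conclusion holds on $X\sharp 2(S^2\times S^2)$ for every simply connected $X$ and every primitive fiber class. Primitivity is necessary for a section to exist. The stabilization, the indefiniteness and the simple connectivity cannot be dropped either (Remark \ref{sharp}). Theorem \ref{main2} rests on the following result.

\begin{thm}\label{main3}
Let $M$ be any closed connected oriented $4$-manifold and $f:M\to S^2$ a generic map in the sense of Definition \ref{generic}. For all sufficiently large $g$, the map $f$ is homotopic to a genus-$g$ simplified broken Lefschetz fibration $f'$, without $(-1)$-spheres in its fibers, such that every section of $f$ is isotopic to a section of $f'$.
\end{thm}

\begin{rem}
Without the assertion on sections this is known \cite{Wil}, and Baykur and Saeki \cite{BS} gave an algorithm by moves of the singular image. Gay and Kirby \cite{GK1} realized finitely many prescribed spheres as sections of a broken achiral fibration. The point of Theorem \ref{main3} is that one map $f'$ serves for all sections at once. Its proof follows the approach of \cite{BS} and uses known moves, arranged in a different algorithm.
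\end{rem}

In section \ref{pre}, we show that certain moves preserve sections. Section \ref{genus} contains the proof of Theorem \ref{main1}, and section \ref{simp} that of Theorem \ref{main3}. In section \ref{spheres}, we turn a finite configuration of spheres into an infinite family of sections. In section \ref{stab}, we prove Theorem \ref{main2} and discuss its hypotheses.

\section{Preliminaries}\label{pre}

\subsection{Generic maps and broken Lefschetz fibrations}

Throughout, $M$ is a closed connected oriented smooth $4$-manifold, and homology has integer coefficients.

\begin{defn}\label{generic}
A smooth map $f:M\to S^2$ is {\it generic} if the following hold.
\begin{enumerate}[(1)]
\item Each singularity is a fold $(t,\pm x^2\pm y^2\pm z^2)$, a cusp $(t,x^3+tx\pm y^2\pm z^2)$, or has the form $(z_1,z_2)\mapsto z_1z_2$ in complex charts.
\item On the singular set, $f$ is injective apart from transverse double points of folds, called {\it crossings}.
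\end{enumerate}
A fold or cusp is {\it definite} if its quadratic terms have the same sign, and {\it indefinite} otherwise. A singularity of the third kind is {\it Lefschetz} if the charts respect the orientations, and {\it achiral} otherwise.
\end{defn}

The set of critical values is the {\it diagram} of $f$. The image of the folds and cusps divides $S^2$ into {\it regions}, and is itself divided by the crossings into {\it edges}. An edge may be a circle and may contain cusps. Passing an indefinite edge from its {\it higher side} to its {\it lower side} compresses the fiber along a vanishing cycle. An indefinite cusp points into the lower side, and the two vanishing cycles adjacent to it meet once.

A {\it simplified broken Lefschetz fibration} (simplified BLF) is a generic map with connected fibers whose singular set consists of at most one circle of indefinite folds, with embedded image, and of Lefschetz singularities on its higher side. Its {\it genus} is the highest genus of a regular fiber. All simplified BLFs constructed here have a fold circle.

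Sections are smooth. We use the following standard facts.
\begin{itemize}
\item A section misses the singular set, and a sphere $C^1$-close to it is again the image of a section. A continuous section through regular points can be smoothed.
\item Let $Q\subset S^2$ be a disk whose boundary meets the diagram only transversely, at ordinary fold values. Then $f$ is a product over a collar of $\partial Q$. So a homotopy of a section over $Q$, through sections, extends over $S^2$ with support near $Q$.
\item A smooth path $f_u$ of generic maps, whose complex charts also vary smoothly, has the form $h_u\circ f_0\circ H_u^{-1}$ for isotopies $h_u$ and $H_u$. So all $f_u$ have the same sections up to isotopy in $M$.
\end{itemize}

\subsection{Moves preserving sections}

We write $f\preceq f'$ if $f'$ is homotopic to $f$ and every section of $f$ is isotopic in $M$ to a section of $f'$. This relation is transitive. We recall five moves from \cite{Lev,Lek}; see also \cite[Section 3]{BS}.
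\begin{itemize}
\item A {\it birth} creates a small indefinite circle with two cusps.
\item A {\it flip} puts a triangular loop on the higher side of an indefinite edge. Its vertices are a crossing and two cusps, and its interior is on the higher side of its boundary.
\item A {\it wrinkling} replaces a Lefschetz or achiral singularity by a small indefinite circle with three cusps, whose higher side is inside.
\item An {\it unsinking} smooths an indefinite cusp. It creates a Lefschetz singularity on the higher side, with non-separating vanishing cycle.
\item A {\it merge} removes two cusps along a {\it joining curve}, an arc between them through regular points which is immersed by $f$. It creates two fold arcs parallel to the image of that arc. Two indefinite cusps pointing into one region can be merged along an embedded path in that region whenever the path lifts to a path between them. This holds if the fibers there are connected.
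\end{itemize}

\begin{lem}\label{local}
Each of these moves can be performed so that $f\preceq f'$.
\end{lem}

\noindent{\it (Proof)}:
It suffices to find a smooth family of generic maps $f_\epsilon$, $0<\epsilon\leq\epsilon_0$, each realizing the move, such that the set where $f_\epsilon\neq f$ shrinks to a point or an arc as $\epsilon\to0$. Indeed, any section of $f$ can be perturbed off that point or arc. It is then a section of $f_\epsilon$ for small $\epsilon$, and so it is isotopic to a section of $f'=f_{\epsilon_0}$.

The first four moves change $f$ in a small ball on which $f$ is weighted homogeneous. Conjugating the change by the weighted dilations gives the family.

Along a joining curve, Levine's normal form \cite{Lev} is $(t,p_t(x)\pm y^2\pm z^2)$, where the curve lies on the $t$-axis. The merge changes $p_t$ by $O(\epsilon)$ on $|x|<\epsilon$, so that it has two critical points all along the curve. Cut this change off by a function of $(y^2+z^2)/\sqrt{\epsilon}$. For small $\epsilon$, the derivative in $(y,z)$ still vanishes only at $y=z=0$. This gives the required family. \hfill$\square$

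\medskip
The remaining moves push a fold toward its lower side. Let $\alpha$ be an arc of indefinite folds. Let $\Delta=[-1,1]\times[0,1]\subset S^2$ be a rectangle on its lower side, with coordinates $(t,s)$ and bottom edge $f(\alpha)$. It may contain other critical values. A {\it guide} is an embedded disk $P\subset M$ such that $f|_P$ folds $P$ along $\alpha$ onto $\Delta$. Away from $\alpha$, it consists of two disjoint local sections.

Near $P$ there are coordinates with $P=\{x=y=0\}$ and $f=(t,z^2-x^2-y^2)$. Near $\alpha$ this is the Morse lemma with parameters, and elsewhere the equation defines $z$. Take a function $\mu(t,r)\geq0$ with compact support in $(-1,1)\times[0,1)$ and $-1<\partial\mu/\partial r\leq0$. For large $\kappa$, replace $f$ near $P$ by
\begin{equation}\label{push}
f'=\bigl(t,\ z^2-x^2-y^2+\mu(t,z^2+\kappa(x^2+y^2))\bigr).
\end{equation}
The singular set is unchanged, and the image of $\alpha$ moves to the graph of $\mu(\cdot,0)$. Let $E$ be the half-disk swept out. Keeping $\mu(\cdot,0)$ fixed, we can vary $\mu$ and $\kappa$ continuously until $f'=f$ outside any given neighborhood of $P\cap f^{-1}(E)$. Hence:
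\begin{equation}\label{miss}
\text{a section of $f$ missing $P\cap f^{-1}(E)$ is isotopic to a section of $f'$.}
\end{equation}

We use two kinds of pushes.
\begin{itemize}
\item In a {\it finger move}, $E$ is a thin regular neighborhood of a finite tree $\Gamma$ which leaves $f(\alpha)$ transversely at one point. Each open edge of $\Gamma$ is contained in the diagram or disjoint from it.
\item In a {\it slip}, $f(\alpha)$ and another indefinite fold image $f(\beta)$ bound a bigon which contains no other critical values and lies on the lower side of both. We push $\alpha$ just past $\beta$. This is the move $\mathrm{R2}_2$ of \cite{BS}.
\end{itemize}

\begin{lem}\label{pushlem}
Finger moves and slips can always be performed, and satisfy $f\preceq f'$.
\end{lem}

\noindent{\it (Proof)}:
We apply these moves only to maps without definite singularities, and we assume this here. Then, in each local model, every component of the regular part of a fiber reaches the boundary of the model ball. So each edge of $\Gamma$ lifts through regular points, with any prescribed regular initial point. Starting from the two halves of the $z$-axis at $\alpha$, we get two lifts of $\Gamma$. By general position they meet only on $\alpha$. They thicken to a guide $P$.

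After a perturbation, a section $\sigma$ meets $P$ in finitely many points, none of them over $\Gamma$. Shrinking $E$ toward $\Gamma$ changes $f'$ through generic maps, and eventually \eqref{miss} applies to $\sigma$.

For a slip, choose $\Delta$ so that the bigon is the part under the graph $f(\beta)$. Take a gradient-like field for $s\circ f$ tangent to the levels of $t\circ f$. The ascending manifolds of $\alpha$ and the descending manifolds of $\beta$ meet an intermediate $3$-dimensional level in curves. For a generic field these curves are disjoint, and the ascending manifolds of $\alpha$ form a guide $P$. Fix $P$ and the resulting map $f'$.

Let $\sigma$ be a section. We may assume that it meets $P$ over finitely many points of $\Delta$, with distinct $t$-coordinates and not on the diagram. For each such point in the bigon, push $\beta$ vertically down just past it by a thin finger move. By general position, the lifted segments miss the surfaces $P$ and $\sigma(S^2)$, so these finger moves can be supported away from both.

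No crossing is created by them. Thus they give a path of generic maps $f_u$ with $f_0=f$, constant near $P\cup\sigma(S^2)$. Applying \eqref{push} with large $\kappa$ gives a path of generic maps $f'_u$. The closed bigon of $f_1$ contains no point of $f(P\cap\sigma(S^2))$. So we can shrink $E$ toward this bigon, again through generic maps, until \eqref{miss} applies. Therefore $\sigma$ is isotopic to a section of $f'$. \hfill$\square$

\medskip
A {\it lake} is a disk region on the lower side of all its edges, with no critical values inside and no cusps on its boundary. A lake with at most two corners can be {\it removed}: flip its boundary until it has two corners, and slip. If it had one corner, that crossing disappears. If it had none, its boundary becomes a circle with four cusps whose higher side is inside. This is Baykur's flip-and-slip \cite{Ba1}.

\begin{lem}\label{raise}
Let $f$ be a genus-$g$ simplified BLF with a fold circle and with non-separating vanishing cycles. Then $f\preceq f'$ for a genus-$(g+1)$ simplified BLF $f'$ with the same two properties.
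\end{lem}

\noindent{\it (Proof)}:
The lower side of $f$ is a lake. Remove it, push the new circle over the Lefschetz values by finger moves, and unsink the cusps. A push only adds a handle to the fibers, so vanishing cycles stay non-separating. \hfill$\square$

\medskip
If all vanishing cycles are non-separating, no fiber contains a $(-1)$-sphere.

\section{Full fibrations of every genus}\label{genus}

The following is a broken analogue of the Mordell--Weil description of sections of elliptic fibrations (cf.\ \cite{FL}).

\begin{prop}\label{one}
Let $f:M\to S^2$ be a genus-$1$ simplified BLF with a fold circle, non-separating vanishing cycles and a section $\sigma$. Then every class of degree one in $H_2(M)$ is represented by a section.
\end{prop}

\noindent{\it (Proof)}:
Take a disk $D$ of regular values on the higher side, and a fiber $T$ over it. Choose disjoint paths from $D$ to the fold and to the Lefschetz values. Denote their vanishing cycles by $c_0,c_1,\ldots,c_n\subset T$ and their thimbles by $\tau_0,\ldots,\tau_n$.

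Let $v\in H_2(M)$ have degree zero. Then $v$ comes from the complement of a neighborhood of a lower fiber. That complement is $T\times D$ with $2$-handles along the $c_i$ and one $3$-handle \cite{Ba2}. So the image of $v$ in $H_2(M,T\times D)$ is $\sum m_i\tau_i$, where $\sum m_i[c_i]=0$ in $H_1(T)$.

Thicken the $i$-th path to a rectangle $Q_i$ which reaches slightly past its critical value and meets $D$ in one side $J_i$. We claim that $\sigma|_{Q_i}$ can be replaced by a section which agrees with it on the other three sides and differs from it along $J_i$ by $m_i[c_i]$.

For $i\geq1$, drag $\sigma$ in a collar of $\partial Q_i$ so that its value at a corner runs around a loop $\lambda$ in the fiber. This changes the based class of the boundary section by $\pm(\lambda-t_{c_i}\lambda)=\pm(\lambda\cdot c_i)[c_i]$, which can be any multiple of $[c_i]$. A further homotopy concentrates the change on $J_i$.

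For $i=0$, write $f^{-1}(Q_0)=J_0\times Y$, where $Y$ is $T\times I$ with a $2$-handle attached. Rotation along $c_0$ gives a fiber-preserving circle action on $Y$, which fixes the poles of the sphere fibers. After a homotopy of $\sigma$, we may assume that $\sigma(Q_0)=J_0\times\gamma$ for an arc $\gamma$ ending at a pole. Rotating $\gamma$ a total of $m_0$ times as we move along $J_0$ proves the claim.

The group $H_2(f^{-1}(Q_i),f^{-1}(J_i))$ is generated by $\tau_i$, and $\partial\tau_i=[c_i]\neq0$. So the $i$-th replacement adds exactly $m_i\tau_i$ to the relative class. The new boundary loop over $\partial D$ is null-homologous in the torus $T$, hence null-homotopic. Thus the new section extends over $D$, and its class is $[\sigma]+v$ modulo $F$. Finally, we can add any multiple of $F$ by changing it over a disk on the lower side, where the fibers are spheres. \hfill$\square$

\medskip
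\noindent{\it (Proof of Theorem \ref{main1})}:
Blowing up the trivial sphere bundle once gives a genus-$0$ Lefschetz fibration with a section on $S^2\times S^2\sharp\CPb=\CP\sharp2\CPb$. Wrinkle its singularity and unsink the three cusps. By Lemma \ref{local}, the result satisfies the hypotheses of Proposition \ref{one}. It is full, since the total space is simply connected. Lemma \ref{raise} now gives a full fibration of every genus.

Let $b$ be the class of a constant section and $e$ the exceptional class. Then $b+ke+lF$ has degree one and square $2l-k^2$. This takes each integer value infinitely often. \hfill$\square$

\section{Simplification of generic maps}\label{simp}

We first eliminate definite folds, which Saeki \cite{Sae} did without regard to sections. We use the following case of \cite[Theorem 1.1]{GK2}: for a compact connected oriented $4$-manifold $Y$ with non-empty boundary, any fibration $\partial Y\to S^1$ extends to a generic map $Y\to D^2$ with only indefinite folds and cusps.

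\begin{lem}\label{definite}
For each generic $f$ there is a generic $f'\succeq f$ with only indefinite folds and cusps.
\end{lem}

\noindent{\it (Proof)}:
Wrinkle all Lefschetz and achiral singularities. The two cusps at the ends of an arc of definite folds form a matching pair in the sense of \cite{Lev}, so they can be merged along a joining curve (cf.\ \cite{Sae}). By Lemma \ref{local}, we may therefore assume that the definite folds form circles without cusps.

Each such circle has a neighborhood $U=S^1\times\{x\in\mathbb{R}^3:|x|\leq1\}$ on which $f(\theta,x)=j(\theta,|x|^2)$, for an immersion $j:S^1\times[-1,1]\to S^2$. No section enters the interior of $U$. Otherwise $|x|^2$ would have an interior minimum on the section, and the restriction of $f$ to the section would be singular there. So any homotopy supported in $U$ preserves all sections.

The restriction of $j$ to $S^1\times[0,1]$ extends to a branched immersion $\hat\jmath$ of a disk $D$ with boundary $S^1\times\{1\}$. To see this, orient the curve $j(\cdot,-1/2)$ suitably and $C^1$-approximate it by the restriction of a rational function to the unit circle. Then glue in the unit disk along the approximating curve.

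By the cited theorem there is a map $G:U\to D$ with only indefinite folds and cusps, equal to $(\theta,|x|^2)$ near $\partial U$. We may assume that the branch points of $\hat\jmath$ are regular values of $G$. Since $D$ is contractible, $\hat\jmath\circ G$ is homotopic to $f|_U$ relative to the boundary.

Let $B$ be a small disk around a branch point. Then $\hat\jmath\circ G$ sends each component of $G^{-1}(B)$ to the disk $\hat\jmath(B)$, and fibers its boundary over the circle. Apply the cited theorem again to these components. Finally, perturb inside $U$ to put the diagram in general position. \hfill$\square$

\medskip
From now on there are no definite singularities. A {\it peak} is a region lying on the higher side of all its edges. The {\it level} of a region is $-\chi/2$, where $\chi$ is the Euler characteristic of its regular fiber. The level increases by one from the lower to the higher side of an edge.

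The next argument is modeled on Vogel's algorithm for braiding links \cite{Vog}.

\begin{lem}\label{peak}
After finitely many finger moves there is exactly one peak.
\end{lem}

\noindent{\it (Proof)}:
Let $C_m$ be the closure of the union of the regions of level at least $m$. Let $n_m$ be its number of components. The closure of a peak of level $m$ is a component of $C_m$. So it suffices to achieve $n_m\leq1$ for all $m$.

Suppose this fails, and take the least $m$ with $n_{m+1}\geq2$. Then $C_m$ is connected. Two regions of level $m$ can touch only at a crossing, where both are adjacent to the same region of level $m+1$. Hence some region of level $m$ has edges on two different components of $C_{m+1}$. Push a finger from one of these edges through the region and just across the other.

This lowers $n_{m+1}$ by one, raises $n_{m+2}$ by one, and fixes the other $n_k$. Summing over $k$ above the minimum level, we see that $\sum n_k$ is constant while $\sum kn_k$ increases. The levels that occur are consecutive, so the second sum is bounded in terms of the first. The process therefore stops. \hfill$\square$

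\begin{lem}\label{cusps}
Suppose that there is exactly one peak, and let $e$ be an edge. The moves of section \ref{pre} can be used to add two cusps to $e$ and an embedded circle with four cusps inside the peak, with no other change of the diagram. The inside of this circle is the new unique peak.
\end{lem}

\noindent{\it (Proof)}:
Draw a short piece of $e$ horizontally, with its higher side above, and flip it twice. Denote the crossings by $X_1,X_2$, from left to right. Denote the left and right cusps above $X_i$ by $L_i$ and $R_i$. The fold runs through
\[
X_1,\ R_1,\ L_1,\ X_1,\ X_2,\ R_2,\ L_2,\ X_2
\]
in this order. Merge $L_1$ with $R_2$ along a path passing above both triangles. This is possible because the local fibers on the higher side of a fold are annuli, hence connected.

The part $L_1,X_1,X_2,R_2$ closes up with the outer side of the new band. It becomes a small embedded circle $\omega$ without cusps, whose lower side is outside. The rest of $e$ is an embedded arc which enters $\omega$ at $X_1$, has the two cusps $R_1,L_2$, and leaves at $X_2$.

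We now push $\omega$ across the disk $\Omega$ outside it. Add auxiliary arcs in the regions of $\Omega$, without disconnecting any region, so that $\omega$, these arcs and the diagram in $\Omega$ form a connected graph. Each region then gives one open $2$-cell.

For each region other than the peak, choose a {\it gate}: a short open fold segment in its boundary which has this region on the lower side. Passing through gates raises the level, and so leads to the peak. Thus the gates form a spanning tree of the dual graph in $\Omega$. Deleting them from our graph leaves $\omega$ with trees attached.

Perform finger moves of $\omega$ along these trees. The disk remaining on the lower side of $\omega$ contains only the gates, as disjoint chords. A leaf of the dual tree other than the peak is now a bigon on the lower side of both $\omega$ and its own gate. Slip $\omega$ across that gate, and repeat. In the end $\omega$ bounds a lake without corners inside the peak. Remove this lake. \hfill$\square$

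\medskip
\noindent{\it (Proof of Theorem \ref{main3})}:
Apply Lemma \ref{definite}, perform a birth so that there is a fold, and unsink all cusps. Apply Lemma \ref{peak}. Then apply Lemma \ref{cusps} once to each edge of the resulting diagram.

Now every edge contains a cusp, so its vanishing cycles are non-separating. Hence no fold changes the number of components of the fibers, and the space of fiber components is a covering space of $S^2$. Since $M$ is connected, all fibers are connected. The moves below preserve this property.

Next we remove the crossings. Each edge ending at crossings has two cusps, and we assign to each end the nearer one. At a crossing, consider the quadrant on the lower side of both strands. The cusps assigned to its two sides point into its region. Merge them along a path running close to these sides and around the corner. This cuts off a lake with one corner, which we remove. The total effect is to smooth the crossing so that the two quadrants of intermediate level are joined, and no new peak appears. Do this at all crossings, and then unsink all cusps.

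The fold image now consists of disjoint circles, and there is one peak. The adjacency graph of the regions is a tree, so the lower side of each circle faces away from the peak. Bring all Lefschetz values into the peak by finger moves.

Suppose that a lake lies in a region other than the peak, and let $\alpha$ be the circle having that region on its lower side. Push a finger of $\alpha$ into the lake and slip it across the rest of the lake. The lake is then on the higher side of $\alpha$. This reduces the nesting, so eventually every circle bounds a lake in the peak.

Remove these lakes. We get disjoint circles with four cusps each, all with the same region as lower side. Merge them in a chain to a single circle, push it over the Lefschetz values, and unsink the cusps.

The result $f'$ is a simplified BLF, and $f\preceq f'$ by Lemmas \ref{local}, \ref{pushlem} and \ref{definite}. All its Lefschetz singularities come from unsinking, so its vanishing cycles are non-separating. Lemma \ref{raise} gives all larger genera. \hfill$\square$

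\section{Sections obtained from embedded spheres}\label{spheres}

For $u\in H_2(M)$ with $u^2=2\varepsilon$, where $\varepsilon=\pm1$, we denote by $r_u$ the reflection $x\mapsto x-\varepsilon(x\cdot u)u$. The next result makes no assumption on $\pi_1(M)$. Its proof uses the matching paths of Donaldson and Seidel (see \cite{AMP}).

\begin{thm}\label{orbit}
Let $f_0:M\to S^2$ be a map. Let $S_1,\ldots,S_k$, $A$, $V_1,\ldots,V_m$ be embedded oriented spheres, not necessarily disjoint, such that:
\begin{enumerate}[(1)]
\item $A$ and the $V_j$ have degree zero, $A^2=0$ and $V_j^2=\pm2$;
\item each $S_i$ has degree one and meets $A$ transversely in one point.
\end{enumerate}
Let $W$ be the group generated by the reflections $r_{[V_j]}$. Then $f_0$ is homotopic to a generic map which has a section in each class
\[
w([S_i]+n[A])\qquad(w\in W,\ 1\leq i\leq k,\ n\in\Z).
\]
\end{thm}

\noindent{\it (Proof)}:
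Put $V_0=A$ and make all the spheres transverse, without triple points. Choose a disk $D_i\subset S_i$ which contains all intersections of $S_i$ with the $V_j$ and misses the other $S_l$. Let $N$ be a regular neighborhood of $\bigcup V_j\cup\bigcup D_i$ with $N\cap S_i=D_i$. It is the plumbing of the normal disk bundles of these surfaces.

\medskip
{\it Step 1: a map on $N$.}
Form an oriented surface $\Sigma$ by plumbing annuli with cores $c_0,\ldots,c_m$ and bands with core arcs $\gamma_1,\ldots,\gamma_k$. We use one plumbing square for each intersection point of the corresponding surfaces $V_j$ and $D_i$. Choose distinct diameters $\ell_0,\ldots,\ell_m,\lambda_1,\ldots,\lambda_k$ of a disk $D$.

Attach $2$-handles to $\Sigma\times D$ along both boundary circles of each annulus $c_j\times\ell_j$, with framing $V_j^2/2$ relative to the fiber. This annulus closes up to a sphere of square $V_j^2$. These spheres and the disks $\gamma_i\times\lambda_i$ meet transversely, once for each square. We get the required sign at each point by choosing the sign of the crossing in $\Sigma$.

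Each annulus times $D$, with its two handles, is a disk bundle over its sphere. Each band times $D$ is a disk bundle over its disk. These pieces overlap in the plumbing regions $(\text{square})\times D$. So the handlebody is identified with $N$, with the spheres going to the $V_j$ and the disks to the $D_i$.

After enlarging $D$ and prolonging the diameters, the projection extends over the handles to a map $\pi:N\to D$. A handle with framing $-1$ or $+1$ gives a Lefschetz or an achiral singularity, respectively \cite{Kas}. A handle with framing $0$ gives an arc of indefinite folds, whose image cuts off a small half-disk at one end of $\ell_0$. Near $\partial\Sigma$, the map $\pi$ is a product over all of $D$.

Define a section $\sigma_i$ of $\pi$ as follows. On the two sides of a thin strip around $\lambda_i$ it is constant, with values near the two ends of $\gamma_i$. Across the strip it runs along $\gamma_i$. Tilting $\gamma_i\times\lambda_i$ gives a proper isotopy from $D_i$ to $\sigma_i(D)$. So after an isotopy of $S_i$ we have $S_i\cap N=\sigma_i(D)$.

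\medskip
{\it Step 2: extension to $M$.}
Regard $D$ as a hemisphere of $S^2$. Keep the disks $S_i\setminus\operatorname{int}N$ mutually transverse. Map each of them diffeomorphically onto the other hemisphere, extending $\pi$, so that these maps agree at the finitely many intersection points.

The space $N\cup\bigcup S_i$ is homotopy equivalent to a $2$-complex whose first homology is free and whose second homology is generated by the $V_j$ and $S_i$. Our map has the same degrees on these spheres as $f_0$. By Hopf's theorem it is homotopic to the restriction of $f_0$. So it extends to a smooth map $f$ homotopic to $f_0$.

Each $S_i$ is a section of $f$, and $f$ is a submersion near it. A perturbation away from $N\cup\bigcup S_i$ makes $f$ generic. From now on we change sections only over $D$ and inside $N$.

\medskip
{\it Step 3: adding multiples of $A$.}
Let $Q$ be a thin rectangle along $\ell_0$ which reaches just past both fold arcs. Then $\pi^{-1}(Q)=I\times Y$ and $\pi=\mathrm{id}\times h$. Here $Y$ is $\Sigma\times I$ with a $2$-handle attached along $c_0$ at each end, and $h$ is a Morse function.

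The thickened annulus around $c_0$ and the two handles form a submanifold $Y_0\cong A\times I$. Rotation of the sphere $A$ about its poles gives a circle action $\rho_\theta$ on $Y_0$ preserving $h$. Its fixed set consists of the cocores of the two handles.

The arc $\gamma_i$ meets $c_0$ only once. So $\sigma_i|_Q$ is homotopic through sections to $\mathrm{id}\times\gamma$, where $\gamma$ is an arc in $Y_0$ with one end on each cocore. Extend this homotopy over $D$. Then replace the section over $Q$ by
\[
(t,s)\mapsto\bigl(t,\rho_{2\pi nt}(\gamma(s))\bigr),\qquad t\in I=[0,1].
\]
The boundary values are unchanged. One rotation of $\gamma$ sweeps out a sphere homologous to $\pm A$, because $\gamma$ projects to a path between the poles of $A$. Thus every class $[S_i]+n[A]$ contains a section which lies in $N$ over $D$.

\medskip
{\it Step 4: reflections.}
For $j\geq1$, let $U_j$ be a thin disk around the segment of $\ell_j$ between its two critical values. The two vanishing cycles are equal. So the half twist $\phi_j$ along this segment, supported in $U_j$, lifts to a diffeomorphism $\Phi_j$ of $N$ supported in $\pi^{-1}(U_j)$. This lift is isotopic to a Dehn twist along $V_j$ (see \cite[Proposition 10.4]{AMP}; in the achiral case reverse the orientation). In particular, it sends $[V_j]$ to $-[V_j]$.

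Let $\sigma$ be a section of $f$ lying in $N$ over $D$. Replacing it over $U_j$ by $\Phi_j\circ\sigma\circ\phi_j^{-1}$ gives another such section $\sigma'$. We have
\[
[\sigma']-[\sigma]\in\Z[V_j],\qquad [\sigma']\cdot[V_j]=-[\sigma]\cdot[V_j],
\]
the first because $V_j$ generates $H_2(\pi^{-1}(U_j))$. Hence $[\sigma']=r_{[V_j]}[\sigma]$. Iterating this operation completes the proof. \hfill$\square$

\section{Stabilized $4$-manifolds}\label{stab}

Let $X$ and $f_0$ be as in Theorem \ref{main2}. Put $M=X\sharp S^2\times S^2$, $A=S^2\times\{pt\}$, $a=[A]$ and $b=[\{pt\}\times S^2]$. We need two classical results.

\begin{thm}[Wall \cite{Wa1,Wa2}]\label{wall}
If $X$ is indefinite, the orientation-preserving diffeomorphisms of $M$ act transitively on the primitive non-characteristic classes of any given square.
\end{thm}

\begin{lem}[cf.\ Norman \cite{Nor}]\label{norman}
Every class $x$ with $x\cdot a=\pm1$ is represented by an embedded sphere meeting $A$ transversely once. Every class $x$ with $x\cdot b=\pm1$ is also represented by an embedded sphere.
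\end{lem}

\noindent{\it (Proof)}:
Write $x=v\pm b+na$ with $v\in H_2(X)$. Tube an immersed sphere representing $v$ to $\{pt\}\times S^2$. Remove each double point by tubing one sheet, along the other, into a parallel copy of $A$. This changes the class by multiples of $a$. The sphere meets a small neighborhood $A\times D^2$ in a normal disk. Replace that disk by the graph of a map $D^2\to A$, constant near the boundary, whose degree corrects the class. The second statement is symmetric. \hfill$\square$

\begin{lem}\label{lattice}
After composing $f_0$ with a diffeomorphism of $M$, we have $a\cdot F=0$, and there are finitely many embedded spheres of degree zero and square $\pm2$ whose reflections generate a group $W$ with the following properties.
\begin{enumerate}[(a)]
\item For some subgroup $T\subset F^\perp$ of finite index, two classes of degree one lie in the same $W$-orbit whenever they have equal squares and are congruent modulo $T$.
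\item Every $W$-orbit of classes of degree one contains a class $x$ with $x\cdot a=1$.
\end{enumerate}
\end{lem}

\noindent{\it (Proof)}:
Recall that $F^2=0$. If $u\cdot F=0$, $u^2=2\varepsilon$ and $x\cdot F=1$, then
\begin{equation}\label{eichler}
r_u\,r_{u+nF}(x)\equiv x+\varepsilon nu\pmod{\Z F}.
\end{equation}
Moreover $(x+lF)^2=x^2+2l$. So a class of degree one is determined by its square and its residue modulo $F$. Hence (a) follows once we have embedded spheres in pairs of classes $u,u+nF$, with $n\neq0$, such that the classes $u$ span $F^\perp/\Z F$ over $\mathbb{Q}$.

Two kinds of lattices are spanned over $\mathbb{Q}$ by vectors of square $\pm2$.
\begin{itemize}
\item An even indefinite unimodular lattice has a hyperbolic summand, with standard basis $a',b'$. Use $a'\pm b'$ and the vectors $y+a'+(1-y^2/2)b'$, for $y$ orthogonal to $a'$ and $b'$.
\item Suppose that a lattice has an orthogonal basis $e_1,\ldots,e_p,e'_1,\ldots,e'_q$, with $e_i^2=\varepsilon$, ${e'_j}^2=-\varepsilon$ and $p\geq2$. Use $e_1\pm e_i$ for $i\geq 2$, and $e_1+e_2+2e'_j$.
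\end{itemize}
By the classification of indefinite forms, Donaldson's theorem \cite{Don} and our assumption on $X$, the lattice $H_2(X)$ is zero or of one of these kinds.

Suppose first that $F$ is not characteristic. By hypothesis or by Theorem \ref{wall}, we may assume $F=a$. Then (b) is trivial and $F^\perp/\Z F=H_2(X)$. For $v\in H_2(X)$ of square $\pm2$, Lemma \ref{norman} gives embedded spheres in the classes $v-a$ and $v+a$. This proves (a).

Suppose next that $F$ is characteristic. Then $F\neq a$, so $X$ is indefinite. Take $x_0$ of degree one, and let $L$ be the orthogonal complement of $\langle x_0,F\rangle$. Then $L\cong F^\perp/\Z F$ is unimodular, even and indefinite. Take $a',b'\in L$ as above.

A primitive class $u\in L$ pairs to $1$ with some element of $L$, and that element has even square. So $u$ and $u+F$ are primitive and not characteristic. By Theorem \ref{wall} we may therefore assume $a'=a$. If $u^2=\pm2$, the same theorem shows that $u$ and $u+F$ are represented by embedded spheres, since $a\pm b$ is. This proves (a). Including $u=a'-b'$, for which $u\cdot a=-1$, we obtain (b) from \eqref{eichler}. \hfill$\square$

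\medskip
\noindent{\it (Proof of Theorem \ref{main2})}:
The conclusion is invariant under diffeomorphisms of $M$, so we may use $W$ and $T$ from Lemma \ref{lattice}. Choose an even integer $d>0$ with $dF^\perp\subset T$. Let $x_1,\ldots,x_k$ be classes which represent, modulo $dH_2(M)$, the set
\[
\{x\in H_2(M): x\cdot F=x\cdot a=1\},
\]
and which belong to this set. By Lemma \ref{norman}, each $x_i$ is the class of an embedded sphere meeting $A$ once. By Theorem \ref{orbit}, the map $f_0$ is homotopic to a generic map $f$ with a section in every class $w(x_i+na)$.

Let $x$ be any class of degree one. We show that it has this form. By (b) we may assume $x\cdot a=1$. Then $x=x_i+dy$ for some $i$ and some $y\in F^\perp$. Put $l=x_i\cdot y+(d/2)y^2$. We have
\[
x^2=x_i^2+2dl=(x_i+dla)^2,\qquad x-(x_i+dla)=d(y-la)\in T.
\]
By (a), the class $x$ lies in the orbit of $x_i+dla$.

Since $M$ is simply connected, $f$ is full. Theorem \ref{main3} completes the proof. \hfill$\square$

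\begin{rem}\label{sharp}
Each of the following examples has a class of degree one which is not represented by any embedded sphere.
\begin{enumerate}[(1)]
\item {\it The stabilization is needed.} If $x$ has degree one, then $x+lF$ has degree one and positive square for large $l$. By the adjunction inequality, a $K3$ surface contains no embedded sphere of positive square. So it admits no full map.
\item {\it Indefiniteness is needed for general $F$.} Consider the elliptic fibration on $\CP\sharp9\CPb=8\CPb\sharp S^2\times S^2$, and let $s$ be the class of an exceptional section. Then $s+F$ has degree one and square $1$, and its orthogonal complement is $-E_8\oplus\langle-1\rangle$. Blowing down an embedded sphere in this class would contradict \cite{Don}.
\item {\it Simple connectivity is needed.} Let $F=a$ and $1\neq\gamma\in\pi_1(X)$. The class $b+\gamma a\in\pi_2(M)$ has degree one. Its lift to the universal cover has non-zero intersection number with its translate by $\gamma$. So it contains no embedded sphere.
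\end{enumerate}
\end{rem}

\begin{rem}
The three homotopy types excluded in Theorem \ref{main2} have no classes of square $\pm2$, so the proof of Lemma \ref{lattice} does not apply to them. We do not know whether the theorem holds for all $X$ of these types. For an arbitrary map $M\to S^2$, we also leave open whether one simplified BLF in its homotopy class can have a section in every degree-one class represented by an embedded sphere. By Theorem \ref{main3}, it would suffice to find a generic map with this property.
\end{rem}

\end{document}
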